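\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[A short proof of the CLT for generalized Weierstrass functions]{A short proof of the Central Limit Theorem for generalized Weierstrass functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be the bounded solution of $v=\alpha\circ f-Df\,\alpha$, where $f$ is a $C^{2+\epsilon}$ expanding circle map and $v$ is of class $C^{1+\epsilon}$. De Lima and Smania proved that $\alpha$ is either $C^{1+\epsilon}$ or nowhere differentiable, that an asymptotic variance decides between the two cases, and that in the second case the Newton quotients of $\alpha$ obey a Central Limit Theorem. We give an elementary proof of these results. The slopes of $\alpha$ on the Markov partitions of $f$ form a martingale, Birkhoff's theorem gives its quadratic variation, and the Newton quotient is this martingale at a stopping time, up to a bounded error. No limit theorem in distribution is assumed, and no use is made of decay of correlations, thermodynamic formalism or Liv\v{s}ic theory.
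\end{abstract}
\maketitle

\section{Introduction and statement of the results}\label{intro}

Weierstrass showed in 1872 that a continuous function may have no derivative at any point. Hardy \cite{hardy} extended his example to the critical series
$$
W(x)=\sum_{k=0}^\infty b^{-k}\cos(2\pi b^kx),\qquad b>1,
$$
and Takagi \cite{takagi} gave a similar example built from a tent function. Gamkrelidze \cite{gamk1,gamk2} found that the increments of such functions are asymptotically Gaussian. Heurteaux \cite{heurteaux} replaced the cosine by more general functions and obtained an alternative between smoothness and nowhere differentiability.

For integer $b$, the function $W$ solves a {\it twisted cohomological equation}
\begin{equation}\label{tce}
v(x)=\alpha(f(x))-Df(x)\alpha(x),
\end{equation}
with $f(x)=bx$ and $v(x)=-b\cos 2\pi x$. This equation also governs infinitesimal deformations of one-dimensional maps (see Baladi and Smania \cite{bs}). If $f$ is any expanding map of $\s^1=\R/\Z$ and $v$ is continuous, its only bounded solution is the continuous function
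\begin{equation}\label{series}
\alpha(x)=-\sum_{n=1}^\infty\frac{v(f^{n-1}(x))}{Df^n(x)},
\end{equation}
which de Lima and Smania \cite{ls} call a {\it generalized Weierstrass function}. Our standing hypothesis is theirs:
\begin{align*}
\textbf{(A)}\quad & f\colon\s^1\to\s^1\text{ is }C^{2+\epsilon},\text{ with }0<\epsilon<1\text{ and }|Df|\ge\lambda>1,\\
& v\colon \s^1\to\R\text{ is }C^{1+\epsilon},\text{ and }\alpha\text{ is given by (\ref{series}).}
\end{align*}
The results below are all due to them, except that Theorem \ref{clt} is stated in \cite{ls} only for the invariant measure. The contribution of this note is the proof.

\begin{proposition}[Zygmund regularity]\label{zygmund}
Uniformly in $x$ and $h$, we have $\alpha(x+h)+\alpha(x-h)-2\alpha(x)=O(|h|)$.
\end{proposition}

\begin{theorem}[Regularity dichotomy]\label{dichotomy}
If $\alpha$ is differentiable at one point, then it is of class $C^{1+\epsilon}$.
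\end{theorem}

Let $m$ be the Lebesgue measure. We recall that $f$ has a unique absolutely continuous invariant probability $\mu=\rho m$, that $\mu$ is ergodic, and that $\rho$ is continuous and positive (Krzy\.zewski and Szlenk \cite{ks}; see also \cite[Chapter 11]{vo}). Write $S_ng=\sum_{j=0}^{n-1}g\circ f^j$ and put
$$
\phi=-\frac{Dv+\alpha D^2f}{Df},\qquad \sigma^2(\phi)=\lim_{n\to\infty}\frac1n\int(S_n\phi)^2\,d\mu .
$$
The existence of this limit is part of what we prove (Lemma \ref{variance}).

\begin{theorem}\label{criterion}
The following are equivalent:
\begin{itemize}
\item[(i)] $\alpha$ is of class $C^{1+\epsilon}$;
\item[(ii)] $S_n\phi(z)=0$ whenever $z\in\s^1$ and $f^n(z)=z$;
\item[(iii)] $\sigma(\phi)=0$.
\end{itemize}
Thus $\alpha$ is nowhere differentiable exactly when $\sigma(\phi)\ne0$.
\end{theorem}

For the main theorem, set
$$
\psi=\log|Df|,\qquad \ell=\Big(\int\psi\,d\mu\Big)^{-1/2}.
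$$

\begin{theorem}[Central Limit Theorem for the modulus of continuity]\label{clt}
Assume $\sigma(\phi)\neq0$. For $\nu=\mu$, and more generally for any probability $\nu\ll m$,
$$
\lim_{h\to0}\nu\Big\{x:\frac{\alpha(x+h)-\alpha(x)}{\sigma(\phi)\,\ell\,h\sqrt{-\log|h|}}\le y\Big\}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-t^2/2}\,dt\qquad(y\in\R).
$$
\end{theorem}

\begin{corollary}\label{lipschitz}
If $\sigma(\phi)\ne0$, every measurable set on which $\alpha$ is Lipschitz has measure zero.
\end{corollary}

\begin{theorem}[Law of the iterated logarithm]\label{lil}
If $\sigma(\phi)\ne0$, then for almost every $x$ the upper and lower limits as $h\to0$ of
$$
\frac{\alpha(x+h)-\alpha(x)}{h\sqrt{-2\log|h|\,\log\log(-\log|h|)}}
$$
are $\sigma(\phi)\ell$ and $-\sigma(\phi)\ell$.
\end{theorem}

The proof of Theorem \ref{clt} in \cite{ls} compares the Newton quotient with a Birkhoff sum of $\phi$ of variable length. It obtains $\int\phi\,d\mu=0$ by deforming $f$ and differentiating the topological pressure. It then applies the functional Central Limit Theorem for expanding maps \cite{hk} and a random change of time, as in Leplaideur and Saussol \cite{rb}. Theorem \ref{criterion} is deduced there from Liv\v{s}ic theory.

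We avoid these steps by working with the slopes of $\alpha$ on the Markov partitions. They form an exact martingale, so there is no mean to compute. The variable length becomes a stopping time, so there is no change of time to make. Besides real analysis and the properties of $\mu$ recalled above, we use Birkhoff's ergodic theorem, optional stopping at a bounded time, and L\'evy's continuity theorem. Only Theorem \ref{lil} needs more, namely the strong law and the law of the iterated logarithm for martingales with bounded increments.

\begin{remark}
Grotta-Ragazzo and Smania \cite{gs} extended the Central Limit Theorem to primitives of the distribution $\sum_{k\ge0}\phi\circ f^k$, for piecewise expanding maps. Marmi and Smania \cite{ms} average this distribution over the elements of the Markov partitions. They show that for H\"older $\phi$ the averages stay within a bounded distance of the Birkhoff sums and satisfy a Central Limit Theorem. This is the closest precedent for Proposition \ref{main}(a) below. Both works start from an observable of zero mean and rely on decay of correlations or a spectral gap. Here the martingale is read off directly from $\alpha$, and both the zero mean and the existence of the variance are consequences.
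\end{remark}

\begin{remark}
The dyadic martingale of slopes of a Zygmund function is a classical tool; see Anderson and Pitt \cite{ap} and Makarov \cite{makarov}. Ivrii \cite{ivrii} studies dynamically defined Bloch functions through the local variance of such martingales. For $W$, Han, Schied and Zhang \cite{hsz} combine the ergodic theorem with a martingale Central Limit Theorem along $b$-adic partitions. The product used in Section \ref{sec_clt} is the device of Salem and Zygmund \cite{sz} and McLeish \cite{mcleish}. The idea of pulling intervals back to a point of differentiability, used in Section \ref{sec_dich}, comes from \cite{heurteaux} and \cite{ls}.
\end{remark}

\section{Comparing the Newton quotients of $\alpha$ with a martingale}\label{sec_mart}

We lift $f$ to an expanding diffeomorphism of $\R$, with $f(x+1)=f(x)+d$ for an integer $|d|\ge2$, and regard functions on $\s^1$ as $1$-periodic. The lift has a fixed point, and after a rotation we may assume $f(0)=0$. Intervals are compact and nondegenerate. Constants $C$, and those implicit in $O(\cdot)$, depend only on the data in (A) unless we say otherwise. For $J=[a,b]$ and $0<|h|<1$, write
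$$
s(J)=\frac{\alpha(b)-\alpha(a)}{b-a},\qquad Q_h(x)=\frac{\alpha(x+h)-\alpha(x)}{h},\qquad T=-\log|h|.
$$

Since $f(\Z)\subset\Z$, the sets $G_n=f^{-n}(\Z)$ increase with $n$. Each is invariant under integer translations. An {\it $n$-cell} is an interval between consecutive points of $G_n$. It has length at most $\lambda^{-n}$, it is the union of $|d|$ cells of the next level, and $f^n$ maps it onto an interval $[p,p+1]$ with $p\in\Z$.

\begin{definition}
For $x$ outside the countable set $G=\bigcup_nG_n$, let $I_n(x)$ be the $n$-cell containing $x$, and put
$$
M_n(x)=s(I_n(x)),\qquad X_n=M_n-M_{n-1},
$$
$$
N=N(x,h)=\min\{n\ge0:|I_n(x)|\le|h|\}.
$$
\end{definition}

These functions are $1$-periodic in $x$, and $M_0=0$. Let $\F_n$ be the $\sigma$-algebra on $[0,1]$ generated by the $n$-cells. The increment $|I|s(I)$ of $\alpha$ on a cell $I$ is the sum of its increments on the subcells of $I$. Hence {\it $(M_n,\F_n)$ is a martingale with respect to $m$}. Moreover $N$ is a stopping time, because $\{N\le n\}=\{|I_n|\le|h|\}\in\F_n$. It satisfies $1\le N\le1+T/\log\lambda$ and tends to infinity uniformly in $x$ as $h\to0$.

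The goal of this section is the following.

\begin{proposition}\label{main}
For $n\ge0$, $k\ge1$ and $0<|h|<1$, uniformly on $\R\setminus G$,
\begin{itemize}
\item[(a)] $M_n=S_n\phi+O(1)$, and in particular $X_k=O(1)$;
\item[(b)] $X_{n+k}=X_k\circ f^n+O(\lambda^{-\epsilon k})$;
\item[(c)] $Q_h=M_N+O(1)$ and $S_N\psi=T+O(1)$.
\end{itemize}
\end{proposition}

It rests on one lemma, whose second estimate is the usual distortion bound.

\begin{lemma}\label{key}
For every interval $J$, every $x\in J$ and every $n\ge0$,
\begin{align}
s(J)&=s(f^nJ)+S_n\phi(x)+O(|f^nJ|^\epsilon),\label{slope}\\
\log|J|&=\log|f^nJ|-S_n\psi(x)+O(|f^nJ|^\epsilon).\label{length}
\end{align}
\end{lemma}

\begin{proof}
Let $J=[a,b]$, and choose $\xi\in J$ with $f(b)-f(a)=Df(\xi)(b-a)$. Evaluating (\ref{tce}) at $b$ and at $a$ gives
\begin{align*}
Df(\xi)\,|J|\,\big(s(fJ)-s(J)\big)=v(b)-v(a)&+\big(Df(b)-Df(\xi)\big)\alpha(b)\\
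&+\big(Df(\xi)-Df(a)\big)\alpha(a).
\end{align*}
With $t^*=a$ for $t<\xi$ and $t^*=b$ for $t\ge\xi$, this reads
\begin{equation}\label{identity}
s(J)-s(fJ)=-\frac1{|J|}\int_J\frac{Dv(t)+\alpha(t^*)D^2f(t)}{Df(\xi)}\,dt .
\end{equation}

The right side is bounded. If $|J|\le1$ and $k=\lceil\log_\lambda(1/|J|)\rceil$, then $|f^kJ|\ge1$, so $|s(f^kJ)|\le2\|\alpha\|_\infty$ and $s(J)=O(1+k)$. Thus $|\alpha(b)-\alpha(a)|\le C|J|(1+\log(1/|J|))$, and $\alpha$ is $\epsilon$-H\"older.

It follows that the integrand in (\ref{identity}) is $-\phi(x)+O(|J|^\epsilon)$. Therefore, for every $J$,
$$
s(J)-s(fJ)=\phi(x)+O(|J|^\epsilon),\qquad \log|fJ|-\log|J|=\psi(\xi)=\psi(x)+O(|J|^\epsilon).
$$
Apply this to $f^j(x)\in f^jJ$ for $0\le j<n$ and add. The errors sum to $O(|f^nJ|^\epsilon)$, since $|f^jJ|\le\lambda^{j-n}|f^nJ|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We have $f^nI_{n+k}(x)=I_k(f^nx)$, so (\ref{slope}) gives
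$$
M_{n+k}=M_k\circ f^n+S_n\phi+O(\lambda^{-\epsilon k})\qquad(n,k\ge0).
$$
The case $k=0$ is (a). Subtracting the cases $k$ and $k-1$ gives (b).

By (\ref{length}), $-\log|I_n|=S_n\psi+O(1)$. As $|I_N|\le|h|<|I_{N-1}|$ and $\psi$ is bounded, we get $S_N\psi=T+O(1)$. Now let $J$ be the interval with endpoints $x$ and $x+h$, and let $n$ be the first time that $|f^nJ|\ge1$. Then $|f^nJ|\le\|Df\|_\infty$ and $s(f^nJ)=O(1)$, so Lemma \ref{key} gives
$$
Q_h(x)=S_n\phi(x)+O(1),\qquad S_n\psi(x)=T+O(1).
$$
Hence $|n-N|\log\lambda\le|S_n\psi(x)-S_N\psi(x)|=O(1)$. So $Q_h=S_N\phi+O(1)$, and (c) follows from (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{zygmund}]
Since $N(x,h)=N(x,-h)$, part (c) gives $Q_h-Q_{-h}=O(1)$. This is the claim for $x\notin G$ and $0<|h|<1$. It extends to all $x$ by continuity, and it is trivial for the other values of $h$.
\end{proof}

\section{Proof of the limit theorems for the modulus of continuity of $\alpha$}\label{sec_clt}

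We first find the quadratic variation of the martingale. Below, $\|\cdot\|$ is the norm of $L^2(\mu)$. The measures $m$ and $\mu$ have the same null sets.

\begin{lemma}\label{variance}
The limit $\sigma=\sigma(\phi)\geq 0$ exists. Moreover,
\begin{equation}\label{qv}
\|X_k\|=\sigma+O(\lambda^{-\epsilon k})\qquad\text{and}\qquad\frac1n\sum_{j=1}^nX_j^2\to\sigma^2\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{main}(b) and the invariance of $\mu$, we have $\|X_{n+k}\|=\|X_k\|+O(\lambda^{-\epsilon k})$. So $\|X_k\|$ converges at the stated rate to some number $\sigma$.

The increments are bounded, so also $X_{n+k}^2=X_k^2\circ f^n+O(\lambda^{-\epsilon k})$. Fix $k$ and apply Birkhoff's theorem to $X_k^2$. Almost everywhere, all limit points of $\frac1n\sum_{j\le n}X_j^2$ lie within $O(\lambda^{-\epsilon k})$ of $\|X_k\|^2$. Letting $k\to\infty$ proves (\ref{qv}).

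It remains to identify $\sigma$. If $g$ is $\F_k$-measurable, orthogonality of the increments and bounded convergence give
$$
\frac1n\int gM_n^2\,dm=\frac1n\int g\Big(M_k^2+\sum_{k<j\le n}X_j^2\Big)dm\longrightarrow\sigma^2\int g\,dm .
$$
As $\frac1n\int M_n^2\,dm$ is bounded, the convergence passes to uniform limits of such functions $g$, and so to the continuous function $\rho$. Thus $\|M_n\|/\sqrt n\to\sigma$. By Proposition \ref{main}(a), $\|S_n\phi\|/\sqrt n\to\sigma$ as well.
\end{proof}

In particular $|\int\phi\,d\mu|\le\|S_n\phi\|/n\to0$, so $\phi$ has zero mean. We shall not need this.

\begin{proof}[Proof of Theorem \ref{clt}]
Since $S_N\psi=T+O(1)$ and $N\to\infty$, Birkhoff's theorem and (\ref{qv}) show that, almost everywhere as $h\to0$,
\begin{equation}\label{clock}
\frac NT\to\ell^2\qquad\text{and}\qquad\frac1T\sum_{j=1}^NX_j^2\to\sigma^2\ell^2 .
\end{equation}
Fix $t\in\R$, on which the constants may now depend, and take $|h|$ small. Put
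$$
\tau=\frac t{\sqrt T},\qquad P_n=\prod_{j=1}^n(1+i\tau X_j).
$$
Then $(P_n,\F_n)$ is a martingale. Because $X_j=O(1)$ and $N=O(T)$, we have
$$
|P_N|^2\le\exp\Big(\tau^2\sum_{j=1}^NX_j^2\Big)\le C.
$$
The expansion $e^{iu}=(1+iu)\exp(-u^2/2+O(|u|^3))$ and the estimate $Q_h=M_N+O(1)$ yield
$$
e^{i\tau Q_h}=P_N\exp\Big(-\frac{t^2}{2T}\sum_{j=1}^NX_j^2+O(T^{-1/2})\Big).
$$
By (\ref{clock}) and bounded convergence,
\begin{equation}\label{char}
\int e^{i\tau Q_h}\,d\nu-e^{-\sigma^2\ell^2t^2/2}\int P_N\,d\nu\longrightarrow0\qquad(h\to0).
\end{equation}

Let $g$ be $\F_k$-measurable. For small $|h|$ we have $N\ge k$ everywhere, so optional stopping gives
$$
\int gP_N\,dm=\int gP_k\,dm\longrightarrow\int g\,dm ,
$$
since $\tau\to0$. Such functions $g$ are dense in $L^1(m)$ and $|P_N|\le C$, so $\int gP_N\,dm\to\int g\,dm$ for every $g\in L^1(m)$. Taking $g=d\nu/dm$ gives $\int P_N\,d\nu\to1$.

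Now (\ref{char}) says that the characteristic function of $Q_h/\sqrt T$ under $\nu$ tends to $e^{-\sigma^2\ell^2t^2/2}$. L\'evy's continuity theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lipschitz}]
Suppose that $\alpha$ has Lipschitz constant $K$ on $A\subset\s^1$. Then $|Q_h|\le K$ on $A\cap(A-h)$, whose Lebesgue measure tends to $m(A)$ as $h\to0$. But $m\{|Q_h|\le K\}\to0$ by Theorem \ref{clt}. Hence $m(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lil}]
Let $V_n=\sum_{j=1}^nE_m(X_j^2\mid\F_{j-1})$. Stout's theorem \cite{stout} states, in particular, that a martingale with uniformly bounded increments and $V_n\to\infty$ a.e.\ satisfies
$$
\limsup_{n\to\infty}\frac{M_n}{\sqrt{2V_n\log\log V_n}}=1\quad\text{a.e.}
$$
The difference $V_n-\sum_{j\le n}X_j^2$ is a martingale with bounded increments, so it is $o(n)$ a.e.\ by the strong law for martingales. By (\ref{qv}), $V_n/n\to\sigma^2>0$ a.e. Applying Stout's theorem to $M_n$ and to $-M_n$, we find that the upper and lower limits of $M_n/\sqrt{2n\log\log n}$ are $\pm\sigma$ a.e.

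As $h\to0$, the time $N(x,h)$ tends to infinity and takes every large integer value, since $N(x,h)=n$ when $|h|=|I_n(x)|$. Also $Q_h=M_N+O(1)$, and $N/T\to\ell^2$ a.e. Hence the upper and lower limits of $Q_h/\sqrt{2T\log\log T}$ are $\pm\sigma\ell$ a.e.
\end{proof}

\section{The regularity dichotomy and the vanishing of the variance}\label{sec_dich}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that $\alpha$ is differentiable at $y$. We claim that
\begin{equation}\label{nested}
|s(J)-s(K)|\le C|K|^\epsilon\qquad\text{for all intervals }J\subset K\text{ with }|K|\le1.
\end{equation}
Fix $J$ and $K$. For each $n$, choose $p_n\in\Z$ such that $K+p_n$ is at distance at most $1$ from $f^n(y)$. Put
$$
J_n=f^{-n}(J+p_n),\qquad K_n=f^{-n}(K+p_n),
$$
and let $H_n$ be the smallest interval containing $K_n$ and $y$. Then $|f^nH_n|\le2$, so $|H_n|\to0$.

Apply (\ref{length}) to $H_n$ and to $J_n$ at one and the same point of $J_n$. This gives $|H_n|/|J_n|\le C/|J|$, a bound independent of $n$. Uniformly for $z\in H_n$,
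$$
\alpha(z)=\alpha(y)+D\alpha(y)(z-y)+o(|H_n|).
$$
Hence $s(J_n)$ and $s(K_n)$ both tend to $D\alpha(y)$. Next apply (\ref{slope}) to $J_n$ and to $K_n$, again at a common point. The Birkhoff sums cancel, and by the periodicity of $\alpha$,
$$
s(J_n)-s(K_n)=s(J)-s(K)+O(|K|^\epsilon).
$$
Letting $n\to\infty$ proves (\ref{nested}).

Taking $K=[x-\delta,x+\delta]$ in (\ref{nested}) shows that $Q_h(x)$ satisfies the Cauchy criterion as $h\to0$. So $D\alpha(x)$ exists for every $x$. Letting $J$ shrink to each endpoint of $K=[a,b]$, we obtain $|D\alpha(a)-D\alpha(b)|\le2C|b-a|^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(i)$\Rightarrow$(ii). Differentiating (\ref{tce}) gives $\phi=D\alpha-D\alpha\circ f$, whose sum along a periodic orbit is zero.

(ii)$\Rightarrow$(iii). Let $I\subset[0,1]$ be an $n$-cell, with $n\geq1$ and $f^nI=[p,p+1]$. By the intermediate value theorem there is $z\in I$ with $f^n(z)=z+p$. Then $S_n\phi(z)=0$, so $s(I)=O(1)$ by (\ref{slope}). Thus $M_n=O(1)$. By Proposition \ref{main}(a) we get $S_n\phi=O(1)$, and $\sigma(\phi)=0$.

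(iii)$\Rightarrow$(i). If $\sigma=0$, then $\sum_k\|X_k\|<\infty$ by (\ref{qv}). As $\rho$ is bounded below, $M_n$ converges in $L^2(m)$ to some function $u$. For $z\in G_k\cap[0,1]$ and $n\ge k$ we have $\alpha(z)-\alpha(0)=\int_0^zM_n\,dm$, and therefore
$$
\alpha(z)-\alpha(0)=\int_0^zu\,dm .
$$
Since $G$ is dense, this holds for all $z\in[0,1]$. So $\alpha$ is differentiable almost everywhere, and Theorem \ref{dichotomy} gives (i).

The last assertion follows from this equivalence and Theorem \ref{dichotomy}.
\end{proof}

\end{document}
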